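\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\mincut}{mincut}
\newcommand{\CD}{C_{\mathrm{DHS}}}
\newcommand{\CS}{C_{\mathrm{SHS}}}
\newcommand{\ee}{\mathrm{e}}

\title{Local Repair with Unavailable Nodes: The Asymptotic Capacity of Dynamic Helper Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally repairable regenerating code stores a file on $n$ nodes of size $\alpha$ so that any $k$ nodes recover it. A failed node is replaced by downloading $\beta$ from each of $d$ helpers, even when $r$ other nodes are unavailable. Ahmad and Wang showed by a five-node example that optimal codes may have to choose their helpers dynamically. How large a file dynamic selection can protect in general has remained unknown.

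This work determines that capacity to first order in $d$, along the entire storage-bandwidth tradeoff. For all parameters it equals, up to a factor $1-O((\frac1d\ln\frac{\ee n}{n-r-1})^{1/3})$, the capacity of a regenerating code that spreads the same repair bandwidth over \emph{all} $n-r-1$ available nodes. A constant number of helpers is therefore nearly optimal even when a constant fraction of the network is unavailable at every repair. We also obtain exact limits for every fixed $d\geq2$. In particular, for $k=n-o(n)$ and $\log n\ll r\ll n$, the optimal rate is $\frac{d-1}{d+2}$ when $\alpha=\beta$ and $\frac{d-1}{2d+1}$ when $\alpha=d\beta$. The schemes place the nodes in a fixed sparse structure with spare positions and let each newcomer take any vacant position that it can reach.
\end{abstract}

\section{Introduction}

\begin{table*}[t]
\caption{The optimal rate (file size divided by $n\alpha$) for fixed $d\geq 2$, $k=n-1$, and $n\to\infty$.}
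\label{tab:rates}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||l|l|}
\hline
Unavailable Nodes & Full Information Exchange ($\alpha=\beta$) & Minimum Bandwidth ($\alpha=d\beta$)\\
\hline\hline
$r=0$ & $d/(d+1)$, see \cite{hollmann} & $1/2$, see \cite{hollmann}\\ \hline
$r=1$ & $d/(d+2)$, see \cite{song,wzl} for linear codes & $d/(2d+1)$, this work\\ \hline
$\log n\ll r\ll n$ & $(d-1)/(d+2)$, this work & $(d-1)/(2d+1)$, this work\\ \hline
\end{tabular}
\end{table*}

Replacing a failed storage node has two main costs: the traffic it generates and the number of nodes it involves. Regenerating codes (RCs) \cite{dimakis} minimize the traffic, and they perform best when the newcomer contacts every surviving node. Locally repairable codes (LRCs) \cite{gopalan} keep the number $d$ of helpers small. Locally repairable regenerating codes (LRRCs) \cite{hollmann,aw1} address both costs by combining functional repair with a careful choice of a few helpers.

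A code that relies on a few particular helpers is vulnerable when those helpers are busy or offline. Ahmad and Wang \cite{aw} modeled this by allowing $r$ arbitrary nodes to be unavailable during each repair. They distinguished blind, stationary, and dynamic helper selection (BHS, SHS, and DHS), and they proved that DHS strictly outperforms the other two for $(n,k,d,r)=(5,3,2,1)$ and $(5,4,2,1)$. They also identified many parameters for which BHS is optimal, and they called for further study of DHS.

The basic quantity in this model is the \emph{capacity}, the largest file size that any DHS scheme can protect. Apart from the cases just mentioned and a few others reviewed in Section~\ref{sec:existing}, we know of no determination of it for $r\geq1$. The existing bounds give little reason for optimism. With $d$ fixed, the rate of an exact-repair code tends to zero as $r$ grows \cite{tamo,katz}. This work shows that DHS avoids this loss, and it determines how much DHS can store. The contributions are as follows.

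{\bf Contribution~1:} For all parameters, we determine the optimal storage-bandwidth tradeoff up to a factor that depends only on $d$ and on the fraction of available nodes. The tradeoff is that of an RC that contacts all available nodes. The factor tends to $1$ when $d\gg\ln\frac{\ee n}{n-r-1}$, and this condition is also necessary when $1\ll d\ll n-r$. One helper selection scheme attains the bound for all $k$, $\alpha$, and $\beta$.

{\bf Contribution~2:} For each fixed $d\geq2$, we find the exact limit of the capacity in two regimes. For $1\ll k\ll n$ we obtain the whole tradeoff curve. For $k=n-o(n)$ we obtain the optimal rates in the two extreme cases that Hollmann \cite{hollmann} solved for $r=0$; see Table~\ref{tab:rates}. In both cases, going from one unavailable node to, say, $n^{0.99}$ of them multiplies the optimal rate by exactly $1-1/d$.

{\bf Summary:} The achievability results share one idea, which we call \emph{vacancy filling}. Under functional repair, a newcomer need not take over the role of the node it replaces. We prepare more roles than there are nodes. The unavailable nodes can block any one vacant role, but they cannot block all of them.

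Section~\ref{sec:problem} defines the model and Section~\ref{sec:ifg} recalls information flow graphs. Section~\ref{sec:main} states the results. Sections~\ref{sec:general} and~\ref{sec:exact} contain the proofs for Contributions~1 and~2, respectively. Section~\ref{sec:conclusion} lists what remains open.

\section{Problem Statement}\label{sec:problem}

\subsection{The Parameters of the Storage Network}
We use the model of \cite{aw}. A file of size $\mathcal M$ is stored on $n$ nodes, each of size $\alpha>0$. At each time step one node $F$ fails, and a set $U$ of at most $r$ other nodes is unavailable. A newcomer replaces $F$ by downloading $\beta>0$ from each of $d$ available helpers. It may store any function of what it receives. After any sequence of repairs, every $k$ nodes must determine the file. We write
\begin{align*}
h=n-r-1,\qquad \gamma=d\beta
\end{align*}
for the guaranteed number of available nodes and the repair bandwidth. We assume $1\leq k\leq n-1$ and $1\leq d\leq h$, and we let $(x)^+=\max(x,0)$.

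\subsection{Types of Helper Selection Schemes}
A DHS scheme chooses the helpers as a function of the whole history of failures and unavailable sets. An SHS scheme uses a fixed function $D(F,U)$ of the current failure and unavailable set. Under BHS the helpers are arbitrary, and the worst case counts.

\subsection{Existing Works}\label{sec:existing}
For $r=0$, Hollmann \cite{hollmann} proved the first row of Table~\ref{tab:rates}, and Ahmad and Wang \cite{aw1} characterized when helper selection improves on BHS. For $r\geq1$, the general construction in \cite{aw} is stationary, and codes for some of its parameters appear in \cite{aw2}.

Song and Yuen \cite{song} studied scalar linear codes with sequential functional repair of two or three erasures. Their bound for two erasures and the codes of \cite{wzl} give the entry $d/(d+2)$ of Table~\ref{tab:rates} for such codes. Our Lemma~\ref{lem:sat} extends their minimal repair graph argument to arbitrary codes and to $\alpha=d\beta$. Our converse for large $r$ also uses an obstruction known from sparse-graph codes: too many degree-two variables force a codeword of logarithmic weight \cite{andriyanova}.

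Several ideas in our constructions have precedents. Functional repair is described as movement within a family of subspace arrangements in \cite{poh,ng}. Mapping physical nodes to the vertices of a virtual expander is used for overlay networks in \cite{dex}. The codes of Section~\ref{sec:manyach} are of repeat-accumulate \cite{ira} and Tanner \cite{tanner} type, and we analyze them by expansion as in \cite{sipser,rawat}. What we add is the use of permanently unfilled positions to overcome unavailability, together with matching converses.

\section{Information Flow Graphs and the Capacity}\label{sec:ifg}
The information flow graph (IFG) of a repair history \cite{dimakis} has a \emph{storage node} for each initial node and each newcomer. A storage node $v$ is an edge $(v_{\rm in},v_{\rm out})$ of capacity $\alpha$. The source is joined to the initial nodes by edges of infinite capacity. Each helper $u$ of a newcomer $v$ gives a \emph{link} $(u_{\rm out},v_{\rm in})$ of capacity $\beta$. The $n$ storage nodes that have not failed are \emph{active}. For a set $K$ of active nodes of an IFG $G$, let $\mincut_G(K)$ be the minimum capacity of a cut separating the source from $\{v_{\rm out}:v\in K\}$.

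Let $\mathcal G_A$ be the set of IFGs that a scheme $A$ can generate, and put
\begin{align*}
C(A)=\min_{G\in\mathcal G_A}\ \min_{|K|=k}\mincut_G(K).
\end{align*}
The maxima of $C(A)$ over DHS and SHS schemes are denoted by $\CD$ and $\CS$. The corresponding value for BHS is \cite{dimakis}
\begin{align}\label{eq:bhs}
\sum_{i=0}^{k-1}\min\big(\alpha,(d-i)^+\beta\big),
\end{align}
which is at most $d\alpha$ however large $n$ and $k$ are.

Every code that uses $A$, linear or not, satisfies $\mathcal M\leq C(A)$ \cite{ahlswede}. The next lemma shows that this bound is attained, so $\CD$ is the operational capacity. Wu \cite{wu} proved the analogous statement for BHS, and Appendix~\ref{app:code} adapts his method.

\begin{lemma}\label{lem:code}
Let $\alpha,\beta,\mathcal M$ be positive integers with $\mathcal M\leq C(A)$. Over every finite field with more than $2\alpha2^{n\alpha}$ elements, there is a linear code that uses $A$ and protects $\mathcal M$ symbols through any number of repairs.
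\end{lemma}

Our converses use the following cut. Let $K$ be a set of active nodes, none of them initial, and let $z_K(v)$ be the number of helpers of $v$ that are not in $K$. A helper that has since failed is not in $K$. Cutting, for each $v\in K$, either its storage edge or these $z_K(v)$ links gives
\begin{align}\label{eq:direct}
\mincut_G(K)\leq\sum_{v\in K}\min\big(\alpha,z_K(v)\beta\big).
\end{align}
If $|K|\geq k$, the right-hand side is an upper bound on $C(A)$.

\section{The Main Results}\label{sec:main}
We address two questions. Question~1: what is the optimal storage-bandwidth tradeoff under node unavailability? Question~2: what are its exact limits when $d$ is a fixed, possibly small, number?

For the first question, define
\begin{align*}
f(x)=\min\Big(\alpha,\big(1-\tfrac xh\big)^+\gamma\Big),\qquad B=\sum_{i=0}^{k-1}f(i).
\end{align*}
By \eqref{eq:bhs}, $B$ is the capacity of an RC in which $h$ helpers send $\gamma/h$ each. Also define
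\begin{align*}
L=\ln\frac{\ee n}{h}\geq1,\qquad \epsilon=\sqrt{L/d}.
\end{align*}

\begin{proposition}\label{prop:main}
For all parameters, $\CD\leq B$. For every $(n,d,r)$ there is a DHS scheme $A$ such that, for all $k$, $\alpha$, and $\beta$,
\begin{align}
C(A)&\geq\big(1-45\,\epsilon^{2/3}\big)B,\label{eq:lb1}\\
C(A)&\geq\big(1-20\,\epsilon\max(1,\gamma/\alpha)\big)B.\label{eq:lb2}
\end{align}
\end{proposition}

We have not optimized the constants. If $r\leq\rho n$ for a fixed $\rho<1$, then $L$ is bounded, so the number of helpers needed for a given accuracy does not depend on $n$. The next proposition shows how many helpers are necessary. Its second part is the Tamo--Barg bound \cite{tamo} carried over to IFGs, and we include it for comparison.

\begin{proposition}\label{prop:need}
(i) If $k\leq r+1$, then
\begin{align*}
\CD\leq\alpha\Big(h\big(\tfrac{k}{r+1}\big)^{1/d}+d+1\Big).
\end{align*}
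(ii) If $r\geq1$, then $\CS\leq n\,(d/r)^{1/d}\min(\alpha,\gamma)$.
\end{proposition}

\begin{corollary}\label{cor:threshold}
Consider a sequence of triples $(n,d,r)$ with $d\to\infty$ and $d=o(h)$. Then $\CD/B\to1$ uniformly in $(k,\alpha,\beta)$ if and only if $L/d\to0$.
\end{corollary}

By contrast, when $r$, $h$, and $k$ are proportional to $n$, part (ii) gives $\CS/B\to0$ for every $d=o(\log n)$.

The next two propositions concern Question~2.

\begin{proposition}\label{prop:smallk}
Fix $d\geq2$ and $\rho<1$. If $1\leq r\leq\rho n$, $k\to\infty$, and $k=o(n)$, then, uniformly in $\alpha$ and $\beta$,
\begin{align*}
\CD=\big(1-\tfrac1d+o(1)\big)\,k\min(\alpha,\gamma).
\end{align*}
\end{proposition}

This limiting curve has a single corner, at which storage and bandwidth are both minimal. The five-node example of \cite{aw} has the same feature.

\begin{proposition}\label{prop:rates}
Fix $d\geq2$, and let $n\to\infty$ with $n-k=o(n)$.

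(i) If $r=1$, then
\begin{align*}
\frac{\CD}{n\alpha}\to
\begin{cases}
d/(d+2)&\text{for }\alpha=\beta,\\
d/(2d+1)&\text{for }\alpha=d\beta.
\end{cases}
\end{align*}

(ii) If $r/\log n\to\infty$ and $r=o(n)$, then
\begin{align*}
\frac{\CD}{n\alpha}\to
\begin{cases}
(d-1)/(d+2)&\text{for }\alpha=\beta,\\
(d-1)/(2d+1)&\text{for }\alpha=d\beta.
\end{cases}
\end{align*}
The rates in (ii) are achievable for every $r=o(n)$. Binary linear codes suffice for $\alpha=\beta$, and linear codes over any field with at least $d+2$ elements suffice for $\alpha=d\beta$.
\end{proposition}

Since $\CD$ is nonincreasing in $r$, the optimal rate for any $1\leq r=o(n)$ lies asymptotically between the values in (i) and (ii).

\section{A Few Dynamic Helpers Are Sufficient}\label{sec:general}

\subsection{The Converse Part of Proposition~\ref{prop:main}}
Fix a scheme $A$, a set $U$ of $r$ nodes, and its complement $V$, which has $h+1$ nodes. Keep $U$ unavailable and let the failures $F_1,\dots,F_T$ be independent and uniform on $V$. Let $H_\tau\subseteq V\setminus\{F_\tau\}$ be the helper set at time $\tau$, and let $Z_\tau=\{F_{\tau+1},\dots,F_T\}$.

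For $0\leq i\leq h$, let $\Omega_{i,\tau}$ be the event that $F_\tau\notin Z_\tau$ and $|Z_\tau|=h-i$. For a fixed $i$ these events are disjoint. Condition on $\Omega_{i,\tau}$ and on $F_1,\dots,F_\tau$. Then $H_\tau$ is determined, and by symmetry $Z_\tau$ is a uniform $(h-i)$-subset of $V\setminus\{F_\tau\}$. So $|H_\tau\cap Z_\tau|$ has conditional mean $d(1-i/h)$. By Jensen's inequality, the variable
\begin{align*}
\xi_i=\sum_{\tau=1}^T 1_{\Omega_{i,\tau}}\min\big(\alpha,|H_\tau\cap Z_\tau|\beta\big)
\end{align*}
satisfies $\mathbb E\,\xi_i\leq f(i)$.

Suppose that every node of $V$ has failed by time $T$. List the active nodes of $V$ from oldest to youngest as $v_0,\dots,v_h$. Then $v_i$ was created at the time $\tau$ for which $\Omega_{i,\tau}$ holds. Its helpers in $Z_\tau$ have failed, and its other helpers are among $v_0,\dots,v_{i-1}$. Let $k'=\min(k,h+1)$ and $K=\{v_0,\dots,v_{k'-1}\}$. The right-hand side of \eqref{eq:direct} is then $\sum_{i<k'}\xi_i$.

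If $k>h+1$, we also fail each node of $U$ once, with the rest of $U$ unavailable, and add the newcomers to $K$. All their helpers are in $V$, so they add nothing to \eqref{eq:direct}.

In both cases $C(A)\leq\sum_{i<k'}\xi_i$ on an event whose probability tends to $1$ as $T\to\infty$. Since $\xi_i\geq0$, taking expectations gives $C(A)\leq B$.

\subsection{The Achievability Proof: Description of the Vacancy-Filling Scheme}
Let $\Gamma$ be a graph on $2n$ vertices, which we call \emph{slots}.

\begin{definition}
The graph $\Gamma$ is \emph{fillable} if, for all disjoint sets of slots $X$ and $S$ with $|X|=h$ and $|S|=n+1$, some slot of $S$ has at least $d$ neighbors in $X$.
\end{definition}

The \emph{vacancy-filling (VF) scheme} on a fillable graph starts by placing the $n$ nodes in distinct slots. A node keeps its slot until it fails. After a failure, $n+1$ slots are vacant and the available nodes occupy at least $h$ slots. Hence some vacant slot is adjacent to $d$ available nodes. The newcomer takes that slot and uses those nodes as helpers. Ties are broken by any fixed rule.

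The occupied slots are a function of the history, so this is a DHS scheme. Only the newcomer changes its contents or its slot.

\subsection{The Achievability Proof: Analysis of the Vacancy-Filling Scheme}
For sets of slots $I\subseteq W$, let $e_W(I)$ be the number of edges of $\Gamma$ that have both ends in $W$ and at least one end in $I$. The following lemma reduces all IFGs, however long their histories, to the single graph $\Gamma$.

\begin{lemma}\label{lem:cut}
Let $G$ be an IFG of the VF scheme, let $|K|=k$, and let $1\leq m\leq k$. There are sets of slots $I\subseteq W$ with $|W|=m$ such that
\begin{align*}
\mincut_G(K)\geq\alpha(m-|I|)+\beta\big(d|I|-e_W(I)\big)^+.
\end{align*}
\end{lemma}

\begin{IEEEproof}
Take a minimum cut, and call a storage node $v$ \emph{marked} if $v_{\rm out}$ is on the sink side. For each slot that has ever held a marked node, call the earliest such node its \emph{representative}. The nodes of $K$ are marked and occupy distinct slots, so at least $k$ slots have representatives. Order these slots by the creation times of their representatives, breaking ties among initial nodes arbitrarily. Let $W$ consist of the first $m$ slots.

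Let $I$ be the set of slots in $W$ whose representative $v$ also has $v_{\rm in}$ on the sink side. The other $m-|I|$ representatives have their storage edges cut. The representatives of $I$ are not initial nodes, because the cut is finite, so $d|I|$ links enter them.

Such a link, from $u$ to $v$, is cut unless $u$ is marked. If $u$ is marked, the representative of its slot is no younger than $u$ and hence is older than $v$. The slot of $u$ therefore precedes the slot of $v$ and lies in $W$. So the link corresponds to an edge counted by $e_W(I)$. The edge determines the link, since its later end determines $v$ and the helpers of $v$ occupy distinct slots. Thus at most $e_W(I)$ of the $d|I|$ links are not cut.
\end{IEEEproof}

Let $d_0=\max(d,9)$. We choose $\Gamma$ at random, including each edge independently with probability
\begin{align}\label{eq:p}
p=\min\Big(1,\frac{d_0+3\sqrt{d_0}}{h}\Big).
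\end{align}
A binomial variable $Y$ with mean $\mu>0$ satisfies \cite[Theorem~2.1]{jlr}
\begin{align}
\Pr(Y\leq\mu-t)&\leq\exp\big(-t^2/(2\mu)\big),\label{eq:lower}\\
\Pr(Y\geq\mu+t)&\leq\exp\big(-\tfrac t2\ln(1+t/\mu)\big).\label{eq:upper}
\end{align}
Here \eqref{eq:upper} follows from the usual form by $(1+x)\ln(1+x)-x\geq\frac x2\ln(1+x)$.

\begin{lemma}\label{lem:fill}
$\Gamma$ is fillable with probability at least $8/9$.
\end{lemma}

\begin{IEEEproof}
If $p=1$, this follows from $h\geq d$. Otherwise $ph=d_0+3\sqrt{d_0}\leq2d_0$. By \eqref{eq:lower}, a slot of $S$ has fewer than $d$ neighbors in $X$ with probability at most $\ee^{-9/4}<1/9$. These events are independent over the $n+1$ slots of $S$. There are at most $3^{2n}$ pairs $(X,S)$, and $3^{2n}9^{-(n+1)}=1/9$.
\end{IEEEproof}

\begin{lemma}\label{lem:edges}
Let $d\geq9$. With probability at least $2/3$, all sets $I\subseteq W$ with $j=|I|$ and $m=|W|\leq h$ satisfy
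\begin{align*}
\frac{e_W(I)}{d}\leq\sum_{i=m-j}^{m-1}\frac ih+9\epsilon\sqrt{jm}+18\epsilon^2m.
\end{align*}
\end{lemma}

\begin{IEEEproof}
The number of pairs in $W$ that meet $I$ is $\Pi=\sum_{i=m-j}^{m-1}i\leq jm$, and we may assume $\Pi>0$. Put $z=h/m\geq1$. The mean $\mu=p\Pi$ of $e_W(I)$ satisfies
\begin{align*}
\mu\leq d\Pi/h+3\sqrt d\,j\quad\text{and}\quad\mu\leq2dj/z.
\end{align*}
Let $t=\max(18Lm,\,6\sqrt{Ldjm})$. Since $\sqrt d\,j\leq d\epsilon\sqrt{jm}$, the desired inequality holds whenever $e_W(I)\leq\mu+t$.

For $x\geq0$ we have $\ln(1+zx)\geq\min(1,x)\ln(1+z)$. Taking $x=t/(2dj)$ gives
\begin{align*}
\frac t2\ln\Big(1+\frac t\mu\Big)&\geq\frac12\min\Big(t,\frac{t^2}{2dj}\Big)\ln(1+z)\\
&\geq9Lm\ln(1+z).
\end{align*}
By \eqref{eq:upper}, a given pair $(I,W)$ fails with probability at most $(1+z)^{-9Lm}$. The number of pairs with $|W|=m$ is at most $\binom{2n}{m}2^m\leq(4z\ee^L)^m$. Finally, $(1+z)^{9L}\geq z\,2^{8L}\geq16z\ee^L$. The total failure probability is therefore at most $\sum_{m\geq1}4^{-m}=1/3$.
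\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:lb1} and \eqref{eq:lb2}]
Both bounds are trivial unless $\epsilon<1/20$, which implies $d\geq9$. Fix a fillable graph with the property in Lemma~\ref{lem:edges}, and let $A$ be its VF scheme. This choice does not involve $k$, $\alpha$, or $\beta$.

Let $k_0=\min(k,h)$. By Lemmas~\ref{lem:cut} and~\ref{lem:edges}, for each $1\leq m\leq k_0$ there is a $j\in\{0,\dots,m\}$ with
\begin{align}
C(A)\geq{}&\alpha(m-j)\nonumber\\
&+\gamma\Big(\sum_{i=m-j}^{m-1}\big(1-\tfrac ih\big)-9\epsilon\sqrt{jm}-18\epsilon^2m\Big)^+.\label{eq:key}
\end{align}
Since $f(i)=0$ for $i\geq h$ and $f(i)\geq(1-i/h)f(0)$, we also have
\begin{align}\label{eq:Blow}
B=\sum_{i<k_0}f(i)\geq k_0f(0)/2.
\end{align}

Taking $m=k_0$ in \eqref{eq:key} gives $C(A)\geq B-10\epsilon\gamma k_0$. By \eqref{eq:Blow} and $\gamma/f(0)=\max(1,\gamma/\alpha)$, this proves \eqref{eq:lb2}.

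For \eqref{eq:lb1}, put $\theta=\epsilon^{2/3}$ and $\delta=10\theta$. We may assume $\theta<1/45$. Take $m=\min(k,\lceil(1-\delta)h\rceil)$ and define
\begin{align*}
B'=\sum_{i<m}f(i+\delta h)=\sum_{i<k}f(i+\delta h).
\end{align*}
If $j<\theta m$, the first term of \eqref{eq:key} gives $C(A)\geq(1-\theta)m\alpha\geq(1-\theta)B'$. If $j\geq\theta m$, then
\begin{align*}
9\epsilon\sqrt{jm}+18\epsilon^2m\leq(9\theta+18\theta^2)j\leq\delta j.
\end{align*}
Since $1-\delta-i/h>0$ for $i<m$, \eqref{eq:key} now gives $C(A)\geq B'$.

It remains to compare $B'$ with $B$. If $k\leq h/2$, then $f(i+\delta h)\geq(1-2\delta)f(i)$ for all $i<k$, so $B'\geq(1-2\delta)B$. If $k>h/2$, then $f(0)\leq4B/h$ by \eqref{eq:Blow}. As $f$ is nonincreasing,
\begin{align*}
B'\geq B-\lceil\delta h\rceil f(0)\geq(1-4\delta-4/h)B.
\end{align*}
Because $1/h\leq1/d\leq\epsilon^2\leq\theta$, both cases give $B'\geq(1-44\theta)B$. Hence $C(A)\geq(1-45\theta)B$.
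\end{IEEEproof}

\subsection{Proofs of Proposition~\ref{prop:need} and Corollary~\ref{cor:threshold}}
For part (i), fix a set $V$ of $h$ nodes. Fail each of the other $r+1$ nodes once, with the remaining $r$ of them unavailable. All helpers then come from $V$. Let $t=d+\lceil h(k/(r+1))^{1/d}\rceil$. If $t\geq h$, cutting the storage edges of $V$ proves the bound. Otherwise, a uniform $t$-subset of $V$ contains a given helper set with probability at least $((t-d)/h)^d\geq k/(r+1)$. So some $t$-subset contains the helper sets of $k$ newcomers. Its storage edges form a cut of capacity $t\alpha$.

For part (ii), let $t=\lfloor r/d\rfloor+1$. Each node $v$ has $t$ pairwise disjoint helper sets of the form $D(v,U)$: obtain each one by taking $U$ to be the union of the previous ones. Give the nodes independent uniform labels in $[0,1]$. Call $v$ \emph{covered} if all members of one of its $t$ sets have smaller labels than $v$. The probability that $v$ is not covered is
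\begin{align*}
\int_0^1(1-x^d)^t\,dx\leq\int_0^\infty\ee^{-tx^d}dx\leq t^{-1/d}\leq(d/r)^{1/d}.
\end{align*}
Fix labels for which at most $n(d/r)^{1/d}$ nodes are not covered. Fail the nodes in increasing order of label, choosing $U$ for each covered node so that its helpers all precede it. With $K$ the set of all nodes, covered nodes contribute nothing to \eqref{eq:direct}. This proves (ii).

The ``if'' part of Corollary~\ref{cor:threshold} is \eqref{eq:lb1}. Conversely, suppose that $L/d\geq c>0$ along a subsequence. Then $L\to\infty$ and $\ln((r+1)/h)=L-1-o(1)$. Take $k=h$ and $\alpha=\beta$, so that $B\geq(1-1/d)h\alpha$. Part (i) gives $\limsup\CD/B\leq\ee^{-c}<1$ along that subsequence.

\section{What Is the Exact Capacity for a Fixed $d$?}\label{sec:exact}

\subsection{A Common Tool for the Converses}
We associate two hypergraphs with the active nodes of an IFG.
\begin{itemize}
\item The \emph{check hypergraph} has one edge for each newcomer whose $d$ helpers are all still active. The edge consists of the newcomer and its helpers. For it we put $(w,b)=(d+1,1)$.
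\item The \emph{link graph} has an edge $\{u,v\}$ whenever $u$ is a helper of $v$ and both are active. For it we put $(w,b)=(2,d)$.
\end{itemize}
In both cases the edges have $w$ members, and we denote the edge set by $E$. A repair deletes the edges containing the failed node and creates $b$ edges containing the newcomer. Each edge was created with its youngest member, so $|E|\leq bn$. If no active node is initial and $\alpha=b\beta$, then \eqref{eq:direct} applied to all $n$ nodes gives
\begin{align}\label{eq:rate}
\frac{C(A)}{n\alpha}\leq1-\frac{|E|}{bn}.
\end{align}

Fix a scheme $A$ and one of the two hypergraphs. Among the IFGs of $A$ with no active initial node, call one \emph{saturated} if it maximizes $|E|$.

\begin{lemma}\label{lem:sat}
In a saturated IFG, every set $S$ of at most $r+1$ active nodes meets at least $b|S|$ edges. If $r\geq1$, every connected component with $\nu$ nodes has at least $\frac{b(b+1)}{wb+1}\nu$ edges.
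\end{lemma}

\begin{IEEEproof}
Fail the nodes of $S$ one at a time, keeping those that have not yet failed unavailable. No new edge contains a node that fails later, so all $b|S|$ new edges survive. The edges lost are exactly those that met $S$. Maximality of $|E|$ gives the first statement.

For $r\geq1$, it follows that every degree is at least $b$ and that no edge contains two nodes of degree $b$. A component with $g$ edges therefore has at most $g/b$ nodes of degree $b$. Summing degrees gives $wg\geq(b+1)\nu-g/b$.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:smallk}}
For the converse, take a saturated IFG for the check hypergraph. By Lemma~\ref{lem:sat}, a component with $\nu$ nodes has at least $2\nu/(d+2)\geq\nu/d$ edges.

Build a set $K$ of $k$ nodes by adding whole components until the next one does not fit, and let $k_1$ places remain. In that next component, grow a connected family of edges one edge at a time. A connected family of $j$ edges covers at most $dj+1$ nodes, so at least $k_1/d-1$ edges fit into the remaining places. Fill any other places arbitrarily. Then $K$ contains at least $k/d-1$ edges, whose youngest members are distinct and contribute nothing to \eqref{eq:direct}. Hence
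\begin{align*}
C(A)\leq(k-k/d+1)\min(\alpha,\gamma).
\end{align*}

For achievability, take $\Gamma$ as in \eqref{eq:p}. Now $p=O(1/n)$. Fix $\eta>0$ and let $g=\lceil(1+\eta)k\rceil$. The expected number of sets of $k$ slots that span at least $g$ edges is at most
\begin{align*}
\Big(\frac{2\ee n}{k}\Big)^k\Big(\frac{\ee k^2p}{2g}\Big)^g\leq\big(O(1)\,(k/n)^\eta\big)^k\to0.
\end{align*}
By Lemma~\ref{lem:fill}, for large $n$ some fillable graph has no such set. Put $a=\min(\alpha,\gamma)$, so that $\alpha\geq a$ and $\beta\geq a/d$. Lemma~\ref{lem:cut} with $m=k$ gives
\begin{align*}
C(A)&\geq a(k-|I|)+\frac ad\big(d|I|-(1+\eta)k\big)\\
&=\Big(1-\frac{1+\eta}{d}\Big)ka.
\end{align*}
Since $\eta$ is arbitrary, the proposition follows.

\subsection{One Unavailable Node: Proof of Proposition~\ref{prop:rates}(i)}
Lemma~\ref{lem:sat} and \eqref{eq:rate} bound the rate by $1-\frac{b+1}{wb+1}$, which gives the two stated values. We first meet these bounds with short codes.

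For $\alpha=\beta$, identify the nodes with the edges of the complete graph on $d+2$ vertices and impose a parity check at each vertex \cite{wzl}. This binary code has rate $d/(d+2)$. Each node has two disjoint helper sets, so it tolerates one unavailable node.

For $\alpha=d\beta$, encode $d^2$ bits as a $(d+1)\times(d+1)$ array whose rows and columns all have even parity. Each of the $2d+2$ lines carries $d$ bits and is determined by any $d$ of its entries. Let $2d+1$ nodes store distinct lines. After a failure, two lines are vacant. If they are parallel, at least $d$ lines of the other direction are available, and each supplies one entry of a vacant line. Otherwise $d$ rows and $d$ columns survive. One of these two families is entirely available, and it supplies the vacant line of the other direction. Any $2d-1$ lines include $d$ parallel ones and so determine the file. The rate is $d/(2d+1)$.

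For general $n$, use as many disjoint copies of the short code as fit, and leave the other nodes empty. Encode the messages of the copies by an outer MDS code with $n-k$ parity symbols, over an extension of the binary field. Any $k$ nodes contain all but at most $n-k$ of the copies in full, so they recover the file. The rate loss is $o(1)$, which completes the proof.

The array code is exactly optimal at $\alpha=d\beta$ for $(n,k,d,r)=(2d+1,2d-1,d,1)$. For $d=2$ these are the parameters of the example in \cite{aw}. The five initial nodes of that example are five of the six lines of the $3\times3$ array.

\subsection{Many Unavailable Nodes: The Converse Proof}
We need a standard bound of Moore type, proved in Appendix~\ref{app:graphs}.

\begin{lemma}\label{lem:moore}
Let $R\geq1$ be an integer. Suppose that, in a loopless multigraph on $\nu$ vertices, every set of at most $4R+2$ edges has at least as many endpoints as edges. Then the multigraph has at most $\nu^{1+1/R}$ edges.
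\end{lemma}

Let $r/\log n\to\infty$, and take a saturated IFG for either hypergraph. We will show that
\begin{align}\label{eq:goal}
|E|\geq(c-o(1))n,\qquad c=\frac{b(b+2)}{wb+1},
\end{align}
uniformly over all schemes. By \eqref{eq:rate}, the rate is then at most $1-\frac{b+2}{wb+1}+o(1)$, which gives the two values in Proposition~\ref{prop:rates}(ii). Note that $c\leq b$.

{\bf Step 1: Removing the nodes of degree $b$.} Fix a positive integer $\Delta$, and call a node \emph{light} if its degree in $E$ is at most $\Delta$. At most $wbn/\Delta$ nodes are not light. Start with $P_0=\emptyset$. Given $P_t$, let $E_t$ be the set of edges disjoint from $P_t$. Let $Q_t$ be the set of light nodes outside $P_t$ with degree at most $b$ in $E_t$, and put $P_{t+1}=P_t\cup Q_t$. Let $\sigma_t=(r+1)/(w\Delta)^t$.

\begin{claim}\label{clm:hall}
Every set $S$ of at most $\sigma_t$ light nodes outside $P_t$ meets at least $b|S|$ edges of $E_t$.
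\end{claim}

\begin{IEEEproof}
For $t=0$ this is Lemma~\ref{lem:sat}. Assume it for $t$, and let $S$ be a set of at most $\sigma_{t+1}$ light nodes outside $P_{t+1}$. Let $S'$ be the set of nodes of $Q_t$ that share an edge of $E_t$ with a node of $S$. Then $|S\cup S'|\leq w\Delta|S|\leq\sigma_t$, so $S\cup S'$ meets at least $b|S|+b|S'|$ edges of $E_t$. At most $b|S'|$ of them meet $S'$. The others meet $S$ and avoid $Q_t$, so they belong to $E_{t+1}$.
\end{IEEEproof}

For large $n$ we have $\sigma_\Delta\geq2$. For $t<\Delta$, the claim then shows that the nodes of $Q_t$ have degree exactly $b$ in $E_t$ and that no edge of $E_t$ contains two of them. Hence
\begin{align}\label{eq:peel}
|E|=b|P_t|+|E_t|\qquad(t\leq\Delta).
\end{align}
The sets $Q_t$ are disjoint, so we can fix a $t<\Delta$ with $|Q_t|\leq n/\Delta$. Let $X$ be the set of light nodes with degree exactly $b+1$ in $E_t$. Every light node outside $P_t\cup Q_t\cup X$ has degree at least $b+2$ in $E_t$. Summing degrees gives
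\begin{align}\label{eq:deg}
w|E_t|\geq(b+2)\Big(n-|P_t|-\frac{(wb+1)n}{\Delta}\Big)-|X|.
\end{align}

{\bf Step 2: Counting the nodes of degree $b+1$.} Let $R=\lfloor(\sigma_\Delta-2)/4\rfloor$. Since $r/\log n\to\infty$, we have $n^{1/R}=1+o(1)$. We show that
\begin{align}\label{eq:X}
|E_t|\geq b|X|-o(n).
\end{align}

In the check hypergraph, each node of $X$ lies in two members of $E_t$. Regard it as an edge joining them, in a multigraph with vertex set $E_t$. By Claim~\ref{clm:hall}, Lemma~\ref{lem:moore} applies and gives $|X|\leq n^{1/R}|E_t|$. This implies \eqref{eq:X}.

In the link graph, let $e(S)$ be the number of edges inside a set $S\subseteq X$. Then $S$ meets $(d+1)|S|-e(S)$ edges of $E_t$, so Claim~\ref{clm:hall} gives $e(S)\leq|S|$ whenever $|S|\leq\sigma_\Delta$. Lemma~\ref{lem:moore} gives $e(X)\leq n^{1/R}|X|$. Thus $|E_t|\geq(d+1)|X|-e(X)\geq d|X|-o(n)$.

{\bf Step 3: Combining the bounds.} Eliminating $|X|$ from \eqref{eq:deg} and \eqref{eq:X} gives
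\begin{align*}
|E_t|\geq c\,(n-|P_t|)-b(b+2)n/\Delta-o(n).
\end{align*}
By \eqref{eq:peel} and $c\leq b$, we get $|E|\geq cn-b(b+2)n/\Delta-o(n)$. Since $\Delta$ is arbitrary, \eqref{eq:goal} follows.

\subsection{Many Unavailable Nodes: The Achievability Proof}\label{sec:manyach}
Let $r=o(n)$ and $n-k=o(n)$. We construct one fixed codeword on $N=n+o(n)$ slots. Each node stores the content of its slot, and each newcomer computes the content of a vacant slot. We start from a sparse bipartite graph, whose existence is proved in Appendix~\ref{app:graphs}.

\begin{lemma}\label{lem:bip}
For integers $a_1,a_2\geq3$ there is a $\delta>0$ with the following property. For every large $u$ divisible by $a_2$, there is a simple bipartite graph with $u$ left vertices of degree $a_1$ and $ua_1/a_2$ right vertices of degree $a_2$, in which any $x\leq\delta u$ vertices span at most $1.1x$ edges.
\end{lemma}

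{\bf The code:} Fix $\ell\geq2$, and apply Lemma~\ref{lem:bip} with $a_1=(d-1)\ell+2$ and $a_2=b+2$. Each right vertex becomes a slot, called a \emph{hub}. Each left vertex becomes a \emph{chain}, as follows.

\emph{Case 1: $\alpha=\beta=1$, so $b=1$.} A chain is a sequence of $\ell$ hyperedges, with one new slot shared by each two consecutive ones. Distribute the $a_1$ neighboring hubs among these hyperedges so that each has $d+1$ slots. Every slot holds a bit, and every hyperedge is a parity check. With $E$ denoting the set of hyperedges,
\begin{align*}
|E|=u\ell,\qquad N=u(\ell-1)+ua_1/3.
\end{align*}
The dimension of the code is at least $N-|E|$.

\emph{Case 2: $\alpha=d$ and $\beta=1$, so $b=d$.} A chain is a path of $\ell$ new slots. Distribute its $a_1$ edges to hubs among these slots so that each has degree $d+1$. Every edge carries a field symbol. At each slot $x$, the incident symbols must form a codeword of a Reed--Solomon code of length $\deg x\leq d+2$ and dimension $d$. The slot holds this codeword, which takes $d$ symbols. With $E$ denoting the set of edges,
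\begin{align*}
|E|=u(d\ell+1),\qquad N=u\ell+ua_1/(d+2).
\end{align*}
The dimension is at least $|E|-\sum_x(\deg x-d)=dN-|E|$.

In both cases, chain slots lie in $b+1$ edges and hubs lie in $b+2$ edges. The dimension is at least $bN-|E|$, and
\begin{align}\label{eq:limit}
\frac{|E|}{bN}\to\frac{b+2}{wb+1}\qquad(\ell\to\infty).
\end{align}

Given a set $S$ of slots, call $x\in S$ \emph{exposed} if at least $b$ of its edges contain no other slot of $S$. The content of an exposed slot can be computed by downloading one symbol from each of $d$ slots outside $S$ that share an edge with it.

\begin{claim}\label{clm:exposed}
If $(d+2)|S|\leq\delta u$, then at least $|S|/(12\ell)$ slots of $S$ are exposed.
\end{claim}

\begin{IEEEproof}
Let $Y$ be the set of hubs in $S$. Let $J$ be the set of chains that have a chain slot in $S$ or at least two neighbors in $Y$. Then $|S|/\ell\leq|J|+|Y|\leq(d+2)|S|$. By Lemma~\ref{lem:bip}, the bipartite graph has $z\leq1.1(|J|+|Y|)$ edges between $J$ and $Y$.

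A hub in $Y$ with at most two neighbors in $J$ is exposed. Indeed, at least $b$ of its edges belong to chains outside $J$, and these contain no other slot of $S$. So at least $|Y|-z/3$ hubs are exposed.

Next consider a chain in $J$ with at most one neighbor in $Y$. It has a chain slot in $S$, so we can take a maximal run of consecutive chain slots in $S$. In Case~1, one of the two hyperedges that bound the run contains no hub of $Y$, and it exposes an end of the run. In Case~2, some end of the run has at most one neighbor in $S$, and it is exposed. There are at least $|J|-z/2$ such chains.

The number of exposed slots is therefore at least $|J|+|Y|-5z/6\geq(|J|+|Y|)/12$.
\end{IEEEproof}

Choose the least $u$ divisible by $b+2$ for which $N\geq n+36d\ell r$. Then $N=n+o(n)$ and $N-k=o(u)$. For large $n$, Claim~\ref{clm:exposed} thus applies to every set of at most $N-k$ slots.

{\bf Repair:} After a failure, the set of vacant slots has size $N-n+1$, which exceeds $36d\ell r$ and is at most $N-k$. So more than $3dr$ of its slots are exposed. Each slot shares edges with at most $3d$ other slots. Hence some exposed vacant slot shares no edge with an unavailable node. The newcomer computes and stores the content of that slot.

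{\bf Reconstruction:} Given $k$ nodes, let $S$ be the set of the other $N-k$ slots. Compute an exposed slot, remove it from $S$, and repeat. By Claim~\ref{clm:exposed}, this recovers the entire codeword.

The rate is at least $(bN-|E|)/(bn)=1-|E|/(bN)+o(1)$. By \eqref{eq:limit}, this approaches the converse bound as $\ell\to\infty$. The proof of Proposition~\ref{prop:rates} is complete.

\section{Conclusion}\label{sec:conclusion}
Under dynamic helper selection, $d\gg\ln(\ee n/h)$ helpers achieve, to first order, the storage-bandwidth tradeoff of contacting all $h$ available nodes, and no scheme does better. For each fixed $d$ we found the exact limiting tradeoff when $1\ll k\ll n$. We also found the exact optimal rates at $\alpha=\beta$ and $\alpha=d\beta$ when $k=n-o(n)$ and either $r=1$ or $\log n\ll r\ll n$.

For fixed $d$ and $k$ proportional to $n$, the exact capacity with $r\geq1$ remains open outside these cases. In particular, for $2\leq r=O(\log n)$ Proposition~\ref{prop:rates} leaves a factor of $1-1/d$. We do not know the best order of the error term in Proposition~\ref{prop:main}. That proposition also relies on a random graph and a large field, and explicit versions over small fields would be valuable.

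\appendices

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}
Each storage node holds $\alpha$ \emph{packets}, and each link carries $\beta$ \emph{messages}. A message is a linear combination of the packets of the helper. A packet of a newcomer is a linear combination of the messages it receives. We identify each packet with its coding vector in $\mathbb F_q^{\mathcal M}$.

Form a directed graph whose vertices are the packets and messages. It has an arc from each packet of a helper to each message that the helper sends, and from each message to each packet of its recipient. Call a set $Z$ of $\mathcal M$ packets of active nodes \emph{linked} if there are $\mathcal M$ vertex-disjoint paths from initial packets to $Z$. Paths of length zero are allowed. We maintain the invariant that every linked set is a basis.

Initially, use the columns of a generator matrix of an $[n\alpha,\mathcal M]$ Reed--Solomon code. Now consider a repair, treat its coefficients as indeterminates, and let $Z$ be linked after the repair. Each path that ends in a packet of the newcomer finishes with a helper packet, a message, and the new packet. Stop each such path at its helper packet. The ends of the resulting paths form a set $Z'$ that was linked before the repair, so $Z'$ is a basis.

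Choosing the coefficients so that packets are copied along the removed path segments gives $\det Z=\pm\det Z'\neq0$. Thus $\det Z$ is a nonzero polynomial in the coefficients, of degree at most $2\alpha$. The product of these polynomials over the at most $2^{n\alpha}$ linked sets is nonzero and has degree less than $q$. Some choice of coefficients therefore makes it nonzero, which preserves the invariant.

Finally, let $K$ be any set of $k$ active nodes. Since $\mincut_G(K)\geq\mathcal M$, the IFG carries an integral flow of value $\mathcal M$ to $K$. Decompose it into unit paths. At most $\alpha$ paths use a storage node and at most $\beta$ use a link, so we can assign distinct packets and messages to them. Hence $K$ contains a linked set and determines the file.

\section{Proofs of Lemmas~\ref{lem:moore} and~\ref{lem:bip}}\label{app:graphs}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:moore}]
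Put $\lambda=\nu^{1/R}$. Pick a vertex, and let $Y_i$ be the ball of radius $i$ around it. Since $|Y_R|\leq\lambda^R$, there is an $i<R$ with $|Y_{i+1}|\leq\lambda|Y_i|$. The edges that meet $Y_i$ lie inside $Y_{i+1}$ and include a spanning tree of it of depth at most $R$.

Suppose that two of these edges lie outside the tree. Together with the tree paths from their endpoints to the root, they form a set of at most $4R+2$ edges with fewer endpoints than edges, contrary to the hypothesis. So at most $|Y_{i+1}|\leq\lambda|Y_i|$ edges meet $Y_i$. Delete $Y_i$ and repeat with the same $\lambda$. In total, at most $\lambda\nu$ edges are deleted.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:bip}]
Match the $ua_1$ left half-edges to the $ua_1$ right half-edges uniformly at random. The resulting graph is simple with probability tending to $\exp(-(a_1-1)(a_2-1)/2)>0$ \cite{bekessy}.

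A set of $x$ vertices has at most $a_1x$ left half-edges and at most $a_2x$ right half-edges. If $a_2x\leq a_1u$, it spans more than $1.1x$ edges with probability at most $2^{a_1x}(a_2x/(a_1u))^{1.1x}$. Summing over all sets of size $x$ gives at most $(c_0(x/u)^{0.1})^x$, where $c_0$ depends only on $a_1$ and $a_2$. Choose $\delta\leq a_1/a_2$ with $c_0\delta^{0.1}\leq1/2$. For $x\leq\delta u$, the $x$-th bound is at most $2^{-x}$, and for each fixed $x$ it tends to zero as $u\to\infty$. Their sum therefore tends to zero, and the required graph exists.
\end{IEEEproof}

\end{document}
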